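\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\fh}{\mathfrak h}

\numberwithin{equation}{section}

\title[Entanglement entropy of continuum quantum gases]{A logarithmic lower bound for the entanglement entropy of continuum quantum gases}
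\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Entanglement entropy, area law, Lieb--Liniger gas, Luttinger liquid, strong subadditivity}
\subjclass[2020]{81P42, 82B10, 81V70, 94A17}

\begin{document}

\begin{abstract}
Let $S(\ell)$ be the von Neumann entropy of an interval of length $\ell$ in a state of bosons or fermions on the line. We prove that $S(\ell)$ grows at least logarithmically whenever the state is translation invariant, commutes with the particle number, and has finite positive density. No Hamiltonian enters, and the estimate has a finite-volume form. Consequently, the ground state of the Lieb--Liniger gas, and of every Bose or Fermi gas on a ring with a repulsive $L^1$ pair potential, satisfies $S(\ell)\ge\frac1{16}\log\ell-C$ at every coupling and density, uniformly in the size of the system. This is the order of growth predicted by conformal field theory, where the coefficient is $\frac13$. The proof attaches a particle count to each interval, translates three intervals at random, and applies strong subadditivity to the parity of the sum of the three translations. It also shows that in every dimension the entropy of a slab cannot saturate as a function of its width.
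\end{abstract}

\maketitle

\section{Introduction}

How entangled must a uniform quantum fluid be? In the gapped ground state of a spin chain, the entropy of an interval is bounded independently of its length \cite{Ha07}. A gas on the continuous line is expected to behave differently. Its low-energy excitations are sound waves \cite{Hal81}, and each dyadic range of wavelengths should contribute a fixed amount of entanglement across a cut. An interval of length $\ell$ should therefore have entropy of order $\log\ell$. In this paper, we prove the lower bound in this prediction and show that it follows from two symmetries of the state.

Let $\fh$ be a separable Hilbert space of internal states, with $\fh=\C$ for spinless particles. For a bounded interval $J$, set
\[
\F(J)=\bigoplus_{n\ge0}L^2\bigl(\{x\in J^n:x_1<\dots<x_n\};\,\fh^{\otimes n}\bigr),
\]
and let $N_J$ be the number operator. Restriction to ordered configurations, followed by multiplication by $\sqrt{n!}$, identifies both the bosonic and the fermionic Fock space over $L^2(J;\fh)$ with $\F(J)$. If $J$ is cut into consecutive intervals $J_1,\dots,J_k$, concatenation of configurations gives
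\[
\F(J)=\F(J_1)\otimes\dots\otimes\F(J_k).
\]
Let $\omega$ be a density operator on $\F([0,L])$ that commutes with the number operator, and let $\omega_J$ be its partial trace onto $\F(J)$. Then $\omega_J$ commutes with $N_J$. It is the usual reduced state for either statistics, since for fermions the Jordan--Wigner sign of the particles to the left of $J$ cancels in every even observable on $J$.

We write $\PP$ and $\E$ for probability and expectation under the distribution of the particle positions, and we put $N_y=N_{[0,y]}$.

\begin{condition}\label{cond:main}
The density operator $\omega$ on $\F([0,L])$ has the following properties.
\begin{enumerate}
\item\label{c:gauge} It commutes with $N_L$.
\item\label{c:trans} If $J,J'\subset[0,L]$ have equal length, then $\omega_{J'}$ is the translate of $\omega_J$.
\item\label{c:finite} The density $\rho=\E N_L/L$ is finite and positive, and
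\[
S(\ell):=-\Tr\omega_{[0,\ell]}\log\omega_{[0,\ell]}<\infty,\qquad 0<\ell\le L.
\]
\end{enumerate}
We allow $L=\infty$. In that case $\omega$ is a consistent family of states with these properties for all finite lengths.
\end{condition}

Properties \eqref{c:gauge} and \eqref{c:trans} hold, for example, for every $N$-particle wave function with definite total momentum on a ring of circumference $L$. For such a pure state, $S(\ell)$ is the entanglement entropy between an arc and its complement. Note that $\E N_y=\rho y$ by \eqref{c:trans}.

\subsection{Background}
For a conformal field theory of central charge $c$, Holzhey, Larsen, and Wilczek \cite{HLW94} and Calabrese and Cardy \cite{CC04} obtained $S(\ell)\sim\frac c3\log\ell$. A spinless gas should have $c=1$, which leads to the prediction
\begin{equation}\label{eq:CC}
S(\ell)=\Bigl[\frac13+o(1)\Bigr]\log\ell .
\end{equation}
Korepin \cite{Ko04} derived \eqref{eq:CC} for the Bose gas of Lieb and Liniger \cite{LL63} by thermodynamic and conformal arguments. Herdman, Roy, Melko, and Del Maestro \cite{HRMD16} tested its analogue for the second R\'enyi entropy numerically.

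The rigorous theory is well developed for free fermions, whose entropy is a spectral sum of a one-particle operator. Jin and Korepin \cite{JK04} treated the Fermi sea on the lattice. Fannes, Haegeman, and Mosonyi \cite{FHM03} proved a logarithmic lower bound for all nontrivial pure, shift-invariant, gauge-invariant quasifree states of a chain. In the continuum, \eqref{eq:CC} and its higher-dimensional form \cite{GK06,Wo06} were proved by Leschke, Sobolev, and Spitzer \cite{LSS14}; see \cite{MZ26} for recent results with an external potential. These methods depend on the quasifree structure. For interacting systems, upper bounds can be obtained from thermodynamic data \cite{GA26}.

A second line of work derives constraints from symmetry, following Lieb, Schultz, and Mattis \cite{LSM61} and Yamanaka, Oshikawa, and Affleck \cite{YOA97}. Aizenman, Goldstein, and Lebowitz \cite{AGL01} showed that bounded number fluctuations on the line force the breaking of translation symmetry. Matsui \cite{Ma13} proved that a pure state of a spin chain with bounded entropy has the split property. Liu, Yi, Zhou, and Zou \cite{LYZZ24} showed that a pure state of a chain with an anomalous symmetry violates the area law. These results do not give a rate of growth of the entropy.

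\subsection{Main results}
We know of no earlier proof of a logarithmic lower bound for a general interacting gas in the continuum, or for the Lieb--Liniger gas at finite positive coupling. Our main theorem applies to every state satisfying Condition \ref{cond:main}.

\begin{theorem}[Logarithmic growth]\label{thm:main}
Assume Condition \ref{cond:main}. Let $a,n_0>0$ be such that $p:=\PP(N_a\ge n_0)>0$. Then, for $a\le\ell_0\le\ell\le L/2$,
\[
S(\ell)-S(\ell_0)\ \ge\ c_*\,p\,\log\frac{\ell}{\ell_0}-C\sqrt{\frac{\rho a}{n_0p}},
\]
where $c_*=0.0627>\frac1{16}$ and $C$ is an absolute constant.
\end{theorem}

The main case is $n_0=1$. Then $p$ is the probability that an interval of length $a$ is occupied, and $\rho a/p$ is the mean number of particles in it given that it is occupied.

\begin{remark}
The state need not be pure, and no decay of correlations is assumed. By \eqref{eq:CC} for free fermions, the logarithmic order is optimal and $c_*$ cannot be replaced by a number larger than $\frac13$. We do not obtain the coefficient $\frac13$, and we prove no upper bound on $S(\ell)$.
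\end{remark}

On the line, let $p_\infty=\lim_{a\to\infty}\PP(N_a\ge1)$ be the probability that the configuration is nonempty. It is positive because $\rho>0$, and it equals $1$ if the particle positions form an ergodic process.

\begin{corollary}[Infinite volume]\label{cor:line}
Under Condition \ref{cond:main} with $L=\infty$,
\[
\liminf_{\ell\to\infty}\frac{S(\ell)}{\log\ell}\ge\frac{p_\infty}{16}
\qquad\text{and}\qquad
\liminf_{\ell\to\infty}\bigl[S(6\ell)-S(\ell)\bigr]\ge\frac{p_\infty}{14}.
\]
\end{corollary}

The constants in Theorem \ref{thm:main} do not depend on $\fh$, so transverse coordinates may be treated as internal states.

\begin{corollary}[Slabs]\label{cor:slab}
Consider a translation invariant state of bosons or fermions on $(\R/L\Z)^d$, with $L\ge2$ an integer, that commutes with the particle number and has finite positive density. Suppose that slabs have finite entropy and that the number $N_\square$ of particles in a unit cube satisfies $\E N_\square^2\le K(\E N_\square)^2$. Then the entropy $S(\ell)$ of the slab $\{0\le x_1\le\ell\}$ satisfies
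\[
S(\ell)\ge S(1)+\frac{\log\ell}{64K}-C\sqrt K,\qquad 1\le\ell\le L/2,
\]
with an absolute constant $C$.
\end{corollary}

\subsection{Interacting gases}
Consider $N$ bosons or fermions with $\fh=\C^s$ on the ring $\R/L\Z$, with Hamiltonian
\begin{equation}\label{eq:ham}
\mathcal H_N=-\sum_{i=1}^N\partial_{x_i}^2+\sum_{i<j}\bigl[2c\,\delta(x_i-x_j)+w_L(x_i-x_j)\bigr],
\end{equation}
where $w_L(x)=\sum_{k\in\Z}w(x+kL)$. We assume that $c\ge0$ and that $w\in L^1(\R)$ is even and nonnegative. The operator is defined by its quadratic form on symmetric or antisymmetric $H^1$ functions. Spinless bosons with $w=0$ form the Lieb--Liniger gas.

By a \textit{ground state} we mean any translation invariant density operator supported in the lowest eigenspace of $\mathcal H_N$. This includes every ground state wave function with definite momentum, and hence the ground state wave function whenever it is unique.

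\begin{theorem}[Repulsive gases]\label{thm:gas}
Fix $\rho>0$, $s$, $c$, and $w$ as above. There is a constant $C=C(\rho,s,c,w)$ such that, for every $N\ge1$ and $L=N/\rho$, every ground state of \eqref{eq:ham} satisfies
\[
S(\ell)\ge\frac1{16}\log(\rho\ell)-C,\qquad 0<\ell\le L/2 .
\]
In particular, the entropy of half of the ring is at least $\frac1{16}\log N-O(1)$.
\end{theorem}

Repulsion is used only to make $p$ close to $1$. Since $\PP(N_a\ge1)\ge(\rho a)^2/\E N_a^2$, Theorem \ref{thm:main} gives logarithmic growth, uniformly in $L$, for any interaction whose ground states have a uniformly bounded local second moment.

Neither symmetry in Condition \ref{cond:main} can be omitted.

\begin{example}
The bosonic coherent state with constant amplitude $\sqrt\rho$ satisfies \eqref{c:trans} and \eqref{c:finite}. It is a product vector across every cut, so $S\equiv0$.
\end{example}

\begin{example}
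Put one particle, with constant wave function, in each cell $[j,j+1]$. This state satisfies \eqref{c:gauge} and is invariant under integer translations. An interval cuts at most two cells, so its entropy is at most $2\log2$.
\end{example}

\subsection{Strategy of the proof}
Suppose that $S$ is nearly constant between $r$ and $8r$. Then an interval of length $r$ has essentially the same correlations with its distant surroundings as any larger interval at this scale. If several such intervals are translated together, they reveal no more about the translation than one of them does. We show that this is impossible for a continuous translation that can be estimated roughly, and that counting particles provides a rough estimate.

\begin{step}[Reduction, Section \ref{sec:red}]
Outside a set of scales of bounded logarithmic measure, the particle count $y\mapsto N_y$ is close to linear (Lemma \ref{lem:regular}). It suffices to show that the entropy increases by a fixed amount at each such scale (Theorem \ref{thm:scale}).
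\end{step}

\begin{step}[Labels, Section \ref{sec:labels}]
We attach to each interval the number of particles on its left, modulo a large integer $m$ and with a random offset. This is the height representation of a conserved charge, written in an extended Hilbert space as in lattice gauge theory \cite{Do12}. By number conservation, it adds exactly $\log m$ to the entropy of every interval (Lemma \ref{lem:labels}).
\end{step}

\begin{step}[Three intervals, Section \ref{sec:three}]
Strong subadditivity bounds the conditional mutual informations among three separated intervals and a purifying system by increments of $S$ (Proposition \ref{prop:cmi}).
\end{step}

\begin{step}[Random translations, Section \ref{sec:shift}]
We translate the three intervals by $X_1,X_2,X_3$ steps of a fine grid. Translations of two intervals at a time generate a subgroup of index $2$ in $\Z^3$. Small entropy increments would therefore force the intervals to determine the parity of $X_1+X_2+X_3$ (Lemmas \ref{lem:parity}--\ref{lem:boundary}). On a suitable grid they carry almost no information about it (Lemma \ref{lem:grid}).
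\end{step}

Theorem \ref{thm:gas} then follows from a variational estimate for the probability of an empty interval (Section \ref{sec:gas}).

The information that a quantum system holds about a random group element is a standard measure of asymmetry \cite{VAWJ08}. The obstruction described above is related to the no-broadcasting theorems of Lostaglio and M\"uller \cite{LM19} and of Marvian and Spekkens \cite{MS19}. Lemma \ref{lem:parity} is an inequality of the kind used in the entropic sumset calculus of Ruzsa \cite{Ru09} and Tao \cite{Ta10}. Our proof does not rely on the results of these papers.

\subsection{Notation and conventions}
Logarithms are natural. We write $H(U)$ for the von Neumann entropy of a system $U$, and set $H(U|Z)=H(UZ)-H(Z)$ and $I(U:V|Z)=H(U|Z)-H(U|VZ)$. Random variables with finite range are regarded as classical registers. By Condition \ref{cond:main} and subadditivity, all systems below have finite entropy.

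We use strong subadditivity \cite{LR73}, which states that $I(U:V|Z)\ge0$, and the following standard consequences of it.
\begin{itemize}
\item A channel acting on $V$ cannot increase $I(U:V)$, and $I(U:V)\le2H(U)$.
\item If $UVZZ'$ is in a pure state, then $I(U:V|Z)=I(U:V|Z')$.
\item $H(UV)+H(VZ)\ge H(U)+H(Z)$.
\end{itemize}
The last inequality, applied to consecutive intervals of lengths $\ell'$, $\ell-\ell'$, $\ell'$, gives
\begin{equation}\label{eq:mono}
S(\ell')\le S(\ell),\qquad 0<\ell'\le\ell\le L/2 .
\end{equation}
Condition \ref{cond:main} is in force in Sections \ref{sec:red}--\ref{sec:shift}, where $C$ and $c_1$ denote positive absolute constants and $\eta=10^{-5}$.

\section{Reduction to a single scale}\label{sec:red}

In this section, we state an entropy inequality at one scale and deduce Theorem \ref{thm:main} and its corollaries from it. To a scale $r$ we associate the length $\lambda=7.03\,r$, always assumed to be at most $L/2$, and the increment
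\[
\Delta(r)=2\bigl[S(5.03\,r)-S(r)\bigr]+7\bigl[S(3.03\,r)-S(r)\bigr].
\]
By \eqref{eq:mono}, $\Delta(r)\ge0$.

\begin{definition}[Regular scales]\label{def:regular}
Let $p_0\in(0,1]$. The scale $r$ is \textit{$p_0$-regular} if there is $\nu>0$ such that $\PP(N_\lambda\ge\nu)\ge p_0$ and, for every $y\in[0,\lambda]$,
\begin{equation}\label{eq:regular}
\PP\Bigl(\Bigl|\frac{N_y}{N_\lambda}-\frac y\lambda\Bigr|>\frac\eta{703}\ \Bigm|\ N_\lambda\ge\nu\Bigr)\le\frac\eta2 .
\end{equation}
\end{definition}

The next theorem is proved in Sections \ref{sec:labels}--\ref{sec:shift}.

\begin{theorem}[One scale]\label{thm:scale}
If $r$ is $p_0$-regular, then $\Delta(r)\ge0.692\,p_0$.
\end{theorem}

To find regular scales, put $\varphi(y)=\E\sqrt{N_y/y}$. Jensen's inequality gives $0\le\varphi\le\sqrt\rho$. Fix the integer $n=1406/\eta$.

\begin{lemma}\label{lem:regular}
We have $\varphi(\lambda)\ge\varphi(\lambda/n)$. If $a,n_0,p$ are as in Theorem \ref{thm:main}, $\lambda\ge a$, and
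\begin{equation}\label{eq:flat}
\varphi(\lambda)-\varphi(\lambda/n)\le c_1\,p\sqrt{n_0p/a},
\end{equation}
where $c_1$ is sufficiently small, then $r$ is $(1-\eta)p$-regular.
\end{lemma}

\begin{proof}
Take $\nu=\eta pn_0\lambda/(2a)$. The interval $[0,\lambda]$ contains $\lfloor\lambda/a\rfloor\ge\lambda/(2a)$ disjoint intervals of length $a$. The fraction $f$ of them that contain at least $n_0$ particles satisfies $p=\E f\le\eta p+\PP(f\ge\eta p)$. Hence,
\[
\PP(N_\lambda\ge\nu)\ge\PP(f\ge\eta p)\ge(1-\eta)p .
\]

Now divide $[0,\lambda]$ into $n$ equal cells. Let $Z_i$ be the number of particles per unit length in the $i$th cell, let $Z=N_\lambda/\lambda$ be the average of the $Z_i$, and set
\[
D=\sqrt Z-\frac1n\sum_{i=1}^n\sqrt{Z_i}.
\]
Then $D\ge0$ by concavity, and $\E D=\varphi(\lambda)-\varphi(\lambda/n)$. This proves the first claim. Moreover,
\[
\frac1n\sum_i\bigl(\sqrt{Z_i}-\sqrt Z\bigr)^2=2\sqrt Z\,D,\qquad
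\frac1n\sum_i\bigl(\sqrt{Z_i}+\sqrt Z\bigr)^2\le4Z .
\]
Since $N_y$ is monotone in $y$, the Cauchy--Schwarz inequality gives, when $Z>0$,
\[
\Bigl|\frac{N_y}{N_\lambda}-\frac y\lambda\Bigr|\le\frac1n+\frac1{nZ}\sum_i|Z_i-Z|\le\frac1n+\Bigl(\frac{8D}{\sqrt Z}\Bigr)^{1/2}.
\]
If $N_\lambda\ge\nu$ and the left side exceeds $\eta/703=2/n$, then
\[
D\ge\frac{\sqrt Z}{8n^2}\ge\frac1{8n^2}\sqrt{\frac{\eta pn_0}{2a}} .
\]
By Markov's inequality and \eqref{eq:flat}, this has probability at most $8n^2\sqrt{2/\eta}\,c_1p$. For small $c_1$, this is at most $\eta(1-\eta)p/2$, and \eqref{eq:regular} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $B=\rho a/(n_0p)$, so that $B\ge1$ by Markov's inequality. In view of \eqref{eq:mono}, we may assume that $r_1:=\ell/7.03\ge\ell_0$. Telescoping gives
\[
\int_{\ell_0}^{r_1}\bigl[\varphi(7.03\,r)-\varphi(7.03\,r/n)\bigr]\frac{dr}r\le\sqrt\rho\,\log n .
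\]
The integrand is nonnegative, so the set of $r\in[\ell_0,r_1]$ at which \eqref{eq:flat} fails has $dr/r$-measure at most $C\sqrt B/p$. At every other $r$, Lemma \ref{lem:regular} and Theorem \ref{thm:scale} give $\Delta(r)\ge0.69\,p$. Therefore,
\begin{equation}\label{eq:intlow}
\int_{\ell_0}^{r_1}\Delta(r)\frac{dr}r\ge0.69\,p\log\frac\ell{\ell_0}-C\sqrt B .
\end{equation}
For $1\le t\le7.03$, \eqref{eq:mono} yields
\begin{align*}
\int_{\ell_0}^{r_1}\bigl[S(tr)-S(r)\bigr]\frac{dr}r
&=\int_{r_1}^{tr_1}S(r)\frac{dr}r-\int_{\ell_0}^{t\ell_0}S(r)\frac{dr}r\\
&\le\bigl[S(\ell)-S(\ell_0)\bigr]\log t .
\end{align*}
Since $2\log5.03+7\log3.03<11$, the left side of \eqref{eq:intlow} is at most $11[S(\ell)-S(\ell_0)]$. Finally, $0.69/11>c_*$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:line}]
For the first bound, apply Theorem \ref{thm:main} with $n_0=1$ and $\ell_0=a$, let $\ell\to\infty$, and then let $a\to\infty$.

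The function $y\varphi(y)=\E\sqrt{yN_y}$ is nonnegative, and it is superadditive by the Cauchy--Schwarz inequality. By Fekete's lemma, the bounded function $\varphi$ has a limit at infinity. Thus, for fixed $a$ and $n_0=1$, \eqref{eq:flat} holds for all large $r$, and for these $r$,
\[
9\bigl[S(6r)-S(r)\bigr]\ge\Delta(r)\ge0.69\,\PP(N_a\ge1).
\]
Letting $a\to\infty$ proves the second bound.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:slab}]
Include $L^2((\R/L\Z)^{d-1})$ as a tensor factor of $\fh$. Then Condition \ref{cond:main} holds, and $\rho$ is the mean number of particles in a slab of unit width. This slab is a union of unit cubes, so $\E N_1^2\le K\rho^2$ by Minkowski's inequality. The Paley--Zygmund inequality gives $\PP(N_1\ge\rho/2)\ge1/(4K)$. Apply Theorem \ref{thm:main} with $a=\ell_0=1$ and $n_0=\rho/2$.
\end{proof}

\section{Labeled intervals}\label{sec:labels}

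In Sections \ref{sec:labels}--\ref{sec:shift}, we fix a scale $r$, the interval $\Lambda=[0,\lambda]$, and an integer $m\ge2$.

Choose an eigenbasis $(e_\alpha)$ of $\omega_\Lambda$ in which every vector has a definite particle number, say $\omega_\Lambda e_\alpha=q_\alpha e_\alpha$ and $N_\Lambda e_\alpha=k_\alpha e_\alpha$. Let $(f_\alpha)$ be an orthonormal basis of an auxiliary space $\K$, and define
\[
\psi=\sum_\alpha\sqrt{q_\alpha}\,e_\alpha\otimes f_\alpha,\qquad N_\K f_\alpha=k_\alpha f_\alpha .
\]
Thus, $\psi$ purifies $\omega_\Lambda$, and $N_\K$ and $N_\Lambda$ take the same value in $\psi$.

A \textit{labeled interval} is an interval $J\subset\Lambda$ regarded as a system with Hilbert space $\F(J)\otimes\C^m$. The second factor has basis $|g\rangle$, $g\in\Z/m\Z$, and is called its \textit{label}. The \textit{environment} $E$ has Hilbert space $\K\otimes\C^m$, and its second factor is called the \textit{offset}. For a partition of $\Lambda$ into consecutive intervals $J_1,\dots,J_k$, define a unit vector of the system $J_1\cdots J_kE$ by
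\begin{equation}\label{eq:Psi}
\Psi=\frac1{\sqrt m}\sum_{h\in\Z/m\Z}\ \sum_{n_1,\dots,n_k\ge0}P_{n_1,\dots,n_k}\psi\otimes|h\rangle_E\otimes\bigotimes_{i=1}^k|h+n_1+\dots+n_{i-1}\rangle_{J_i},
\end{equation}
where $P_{n_1,\dots,n_k}$ projects onto $\{N_{J_1}=n_1,\dots,N_{J_k}=n_k\}$. From now on, an interval that appears as an argument of $H$ or $I$ is a labeled interval.

\begin{lemma}\label{lem:labels}
The states \eqref{eq:Psi} have the following properties.
\begin{enumerate}
\item\label{l:cons} The joint state of $E$ and a family of disjoint labeled intervals does not depend on the partition used to define it. Merging two adjacent members of the family does not change its entropy, with or without $E$.
\item\label{l:one} The state of one labeled interval $J$ is $\omega_J\otimes m^{-1}\mathbf 1$. In particular, $H(J)=S(|J|)+\log m$.
\item\label{l:trans} The joint state of a family of labeled intervals, without $E$, is unchanged when they are all translated by the same amount within $\Lambda$.
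\item\label{l:meas} Measure the offset $h$, the observable $N_\K$, and the label $g$ of an interval with left endpoint $y$. Then $(g-h,N_\K)$ has the law of $(N_y\bmod m,\,N_\lambda)$.
\item\label{l:class} If a family of intervals has positive distance from the endpoints of $\Lambda$, then its joint state with $E$ commutes with $N_\K\bmod m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cutting a member $J$ of the partition into consecutive intervals $J',J''$ changes $\Psi$ by the isometry
\begin{equation}\label{eq:cut}
\phi'\otimes\phi''\otimes|g\rangle\longmapsto\bigl(\phi'\otimes|g\rangle\bigr)\otimes\bigl(\phi''\otimes|g+n'\rangle\bigr),\qquad N_{J'}\phi'=n'\phi',
\end{equation}
which acts on the system $J$ alone. Passing to a common refinement proves \eqref{l:cons}.

For \eqref{l:one}, use the partition $J^-,J,J^+$, where $J^-$ and $J^+$ are the parts of $\Lambda$ to the left and right of $J$. Tracing out $E$ and $J^-$ removes all cross terms in $h$ and $n_1$. For each $n_1$, the label $h+n_1$ of $J$ is uniform. Tracing out $J^+$ removes the cross terms between different values of $N_J\bmod m$. The result is $\omega_J\otimes m^{-1}\mathbf 1$ with these cross terms removed, and $\omega_J$ has none because it commutes with $N_J$. The same argument applies if $J^-$ or $J^+$ is empty.

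The state of a family is obtained from the state of its convex hull by the isometries \eqref{eq:cut} and partial traces. Hence, \eqref{l:trans} follows from \eqref{l:one} and Condition \ref{cond:main}\eqref{c:trans}. Property \eqref{l:meas} can be read from \eqref{eq:Psi}.

In \eqref{l:class}, the first and last intervals $J_1,J_k$ of the partition are traced out. If $g_1,g_k$ are their labels, then $N_\K\equiv g_k+N_{J_k}-g_1\pmod m$ in $\Psi$. Components of $\Psi$ with different values of $N_\K\bmod m$ therefore lie in orthogonal subspaces of $J_1J_k$, and their cross terms vanish in the partial trace.
\end{proof}

\section{Three separated intervals}\label{sec:three}

Partition $\Lambda$ into seven consecutive intervals
\begin{equation}\label{eq:seven}
G_0,\ A_1,\ G_1,\ A_2,\ G_2,\ A_3,\ G_3,
\end{equation}
each of length at least $r$. Since $\lambda=7.03\,r$, any $k$ consecutive ones have total length between $kr$ and $(k+0.03)r$. We write $\sum_{\rm cyc}$ for the sum over
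\[
(j,i,k)\in\{(1,3,2),\,(2,1,3),\,(3,2,1)\}.
\]

\begin{proposition}\label{prop:cmi}
For every such partition,
\[
\sum_{\rm cyc}\bigl[I(E:A_i|A_j)+I(A_k:A_iA_j|E)\bigr]\le\Delta(r).
\]
\end{proposition}

\begin{proof}
Put $S_1=S(r)$, $S_3=S(3.03\,r)$, and $S_5=S(5.03\,r)$. We use Lemma \ref{lem:labels}\eqref{l:cons}--\eqref{l:one} and \eqref{eq:mono} throughout. The terms $\log m$ cancel in every bound. A string such as $G_1\cdots G_3$ denotes the union of all pieces from the first to the last.

\textit{The first three terms.} Let $\Lambda$ consist of consecutive intervals $U,A,B,V$, in this order or the reverse order. Since $\Psi$ is pure,
\begin{align*}
I(E:B|A)&=H(B|A)+H(B|UV)\\
&\le H(AB)-H(A)+H(BV)-H(V).
\end{align*}
Take $A=A_j$, and let $AB$ be the convex hull of $A_i\cup A_j$. As $A_i\subset B$, we obtain
\begin{align*}
I(E:A_3|A_1)&\le H(A_1\cdots A_3)-H(A_1)+H(G_1\cdots G_3)-H(G_3),\\
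I(E:A_1|A_2)&\le H(A_1\cdots A_2)-H(A_2)+H(G_0\cdots G_1)-H(G_0),\\
I(E:A_2|A_3)&\le H(A_2\cdots A_3)-H(A_3)+H(G_0\cdots G_2)-H(G_0\cdots G_1).
\end{align*}
The term $H(G_0\cdots G_1)$ cancels in the sum, and hence
\begin{equation}\label{eq:first}
\sum_{\rm cyc}I(E:A_i|A_j)\le3S_5+2S_3-5S_1 .
\end{equation}

\textit{The last three terms.} Let $U$ and $V$ be the parts of $\Lambda$ to the left and right of $A_k$. By purity and strong subadditivity,
\begin{align*}
I(A_k:A_iA_j|E)&=I(A_k:A_iA_j|G_0G_1G_2G_3)\\
&\le H(A_k|G_{k-1}G_k)-H(A_k|UV)\\
&=H(G_{k-1}A_kG_k)-H(\Lambda)+H(UV)-H(G_{k-1}G_k).
\end{align*}
Since $I(U:V)\ge I(G_{k-1}:G_k)$, this is at most
\[
H(G_{k-1}A_kG_k)-H(\Lambda)+\bigl[H(U)-H(G_{k-1})\bigr]+\bigl[H(V)-H(G_k)\bigr].
\]
For $k=1$, we have $U=G_0$ and $H(V)\le H(\Lambda)$, so the last expression is at most $S_3-S_1$. The same bound holds for $k=3$. For $k=2$, both $U$ and $V$ consist of three pieces, and the bound is $3S_3-S_5-2S_1$. Thus,
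\begin{equation}\label{eq:second}
\sum_{\rm cyc}I(A_k:A_iA_j|E)\le5S_3-S_5-4S_1 .
\end{equation}
The right sides of \eqref{eq:first} and \eqref{eq:second} add up to $\Delta(r)$.
\end{proof}

\section{Random translations}\label{sec:shift}

We now prove Theorem \ref{thm:scale}. Let $r$ be $p_0$-regular, with $\nu$ as in Definition \ref{def:regular}. Put $b=r/100$ and, for $0\le x\le b$ and $j=1,2,3$, let
\[
A_j(x)=[a_j+x,\ a_j+x+r],\qquad a_j=(2j-1)r+(j-1)b .
\]
Since $\lambda=7r+3b$, the intervals $A_1(x_1),A_2(x_2),A_3(x_3)$ and the four complementary gaps form a partition \eqref{eq:seven} for all $x_1,x_2,x_3\in[0,b]$. By translation, we identify the Hilbert space of each labeled interval $A_j(x)$ with $\F([0,r])\otimes\C^m$.

A \textit{grid} is a pair $(M,u)$, where $M$ is an even positive integer and $0\le u<b/M$. Given a grid, let $X_1,X_2,X_3$ be independent and uniform on $\{0,\dots,M-1\}$, and set
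\[
A_j=A_j(u+bX_j/M),\qquad Q=A_1A_2A_3E .
\]
This defines a joint state of the classical register $X=(X_1,X_2,X_3)$ and the quantum system $Q$. By Lemma \ref{lem:labels}\eqref{l:cons}, the state of $A_jE$ given $X$ depends only on $X_j$. For each cyclic triple $(j,i,k)$, put
\[
W_j=(X_j-X_i,\ X_k),
\]
and let $\sigma=(X_1+X_2+X_3)\bmod2$.

\subsection{The parity inequality}
Varying $X_j$ with $W_j$ fixed translates $A_i$ and $A_j$ together and leaves $A_k$ in place. None of these moves changes $\sigma$. The next lemma is the entropic form of this fact.

\begin{lemma}\label{lem:parity}
For any joint state of the classical register $X$ and a quantum system $Q=A_1A_2A_3E$ whose parts have finite entropy,
\[
H(\sigma|Q)\le\sum_{\rm cyc}\bigl[I(X_j:W_j|A_jE)+I(X_j:A_iA_k|A_jEW_j)\bigr].
\]
\end{lemma}

\begin{proof}
Let $Y_k=X_1+X_2+X_3-2X_k$. Each $Y_k$ has parity $\sigma$, and
\[
Y_i+Y_j=2X_k,\qquad Y_i-Y_j=2(X_j-X_i).
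\]
Thus, $(Y_1,Y_2,Y_3)$ determines $X$, the pairs $(Y_i,Y_j)$ and $W_j$ determine each other, and given $W_j$, the variables $Y_k$ and $X_j$ determine each other. The chain rule and strong subadditivity give
\begin{align*}
H(X|Q)&=H(\sigma|Q)+H(Y_1|\sigma Q)+H(Y_2|Y_1Q)+H(Y_3|Y_1Y_2Q)\\
&\ge H(\sigma|Q)+\sum_{\rm cyc}H(Y_k|Y_iY_jQ)\\
&=H(\sigma|Q)+\sum_{j=1}^3H(X_j|W_jQ).
\end{align*}
On the other hand, $H(X|Q)\le\sum_jH(X_j|A_jE)$. Hence,
\[
H(\sigma|Q)\le\sum_{\rm cyc}I(X_j:W_jA_iA_k|A_jE),
\]
and one more application of the chain rule finishes the proof.
\end{proof}

\begin{lemma}\label{lem:rigid}
For every grid,
\[
\sum_{\rm cyc}I(X_j:A_iA_k|A_jEW_j)\le\Delta(r).
\]
\end{lemma}

\begin{proof}
Condition on a value of $W_j$. The state of $A_iA_j$ is then independent of $X_j$ by Lemma \ref{lem:labels}\eqref{l:trans}. Therefore,
\[
I(X_j:A_i|A_jE)\le I(X_jE:A_i|A_j)=I(E:A_i|A_jX_j).
\]
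The state of $A_kE$ is also independent of $X_j$, so
\[
I(X_j:A_k|A_iA_jE)\le I(X_jA_iA_j:A_k|E)=I(A_k:A_iA_j|EX_j).
\]
Add these inequalities and average over $W_j$. Since $(X_j,W_j)$ determines $X$,
\[
I(X_j:A_iA_k|A_jEW_j)\le I(E:A_i|A_jX)+I(A_k:A_iA_j|EX).
\]
Now sum over the cyclic triples and apply Proposition \ref{prop:cmi} for each value of $X$.
\end{proof}

\subsection{Locating an interval by its label}
The remaining terms in Lemma \ref{lem:parity} are small when there are enough particles. We represent residues modulo $m$ by $0,\dots,m-1$. Let $\Pi$ be the projection on $E$ onto $\{N_\K\bmod m\ge\nu\}$. Its probability
\[
p_m=\PP(N_\lambda\bmod m\ge\nu)
\]
does not depend on $X$, and $p_m\to\PP(N_\lambda\ge\nu)\ge p_0$ as $m\to\infty$.

Take $m$ so large that $p_m>0$. We denote by $H'$, $I'$, and $\PP'$ the quantities computed after conditioning the state of $XQ$ on $\Pi$. In the conditioned state, the $X_j$ are still independent and uniform, and the state of $A_jE$ given $X$ still depends only on $X_j$.

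By Lemma \ref{lem:labels}\eqref{l:class}, the state of $XQ$ commutes with $\Pi$. Any entropy conditioned on a system containing $E$ is therefore the weighted average of its values in the two sectors $\Pi$ and $1-\Pi$. In the second sector, conditional mutual informations are nonnegative and the conditional entropy of $\sigma$ is at most $\log2$. Since $\sigma$ is uniform, we obtain
\begin{align}
p_m\,I'(X_j:A_iA_k|A_jEW_j)&\le I(X_j:A_iA_k|A_jEW_j),\label{eq:sector1}\\
p_m\,H'(\sigma|Q)&\ge p_m\log2-I(\sigma:Q).\label{eq:sector2}
\end{align}

\begin{lemma}\label{lem:boundary}
If $m$ is sufficiently large, then for every grid and every $j$,
\[
I'(X_j:W_j|A_jE)\le2\cdot10^{-4}.
\]
\end{lemma}

\begin{proof}
The variables $X_i,X_k$ are independent of each other and of $X_jA_jE$. Hence,
\begin{equation}\label{eq:diff}
I'(X_j:W_j|A_jE)=H'(X_j-X_i|A_jE)-\log M .
\end{equation}
Measure the label $g$ of $A_j$, the offset $h$, and $N_\K\bmod m$, and form
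\[
\widehat y=\lambda\,\frac{(g-h)\bmod m}{N_\K\bmod m},\qquad \widehat X=\frac Mb\,(\widehat y-a_j-u).
\]
The denominator is nonzero on the range of $\Pi$. If $y$ is the left endpoint of $A_j$, then $|\widehat X-X_j|>\eta M$ exactly when $|\widehat y-y|>\eta b=\eta\lambda/703$. On the event $\{N_\lambda<m\}$, reduction modulo $m$ changes neither $N_y$ nor $N_\lambda$. Thus, Lemma \ref{lem:labels}\eqref{l:meas} and \eqref{eq:regular} give
\[
\PP'\bigl(|\widehat X-X_j|>\eta M\bigr)\le\frac{\frac\eta2\,\PP(N_\lambda\ge\nu)+\PP(N_\lambda\ge m)}{p_m}\le\eta
\]
for large $m$, uniformly in the grid.

The difference $X_j-X_i$ takes fewer than $2M$ values. Given $\widehat X$ and the event $\{|\widehat X-X_j|\le\eta M\}$, it takes at most $(1+2\eta)M$ values. By data processing, and then by conditioning on the indicator of this event,
\begin{align*}
H'(X_j-X_i|A_jE)&\le H'(X_j-X_i|\widehat X)\\
&\le\log M+h_2(\eta)+2\eta+\eta\log2,
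\end{align*}
where $h_2$ is the binary entropy function. Since $h_2(10^{-5})<1.3\cdot10^{-4}$, the claim follows from \eqref{eq:diff}.
\end{proof}

\subsection{Choice of the grid}
An interval of finite entropy holds a bounded amount of information about its position. In the continuum the position has arbitrarily many binary digits, so one of them is almost undetectable.

\begin{lemma}\label{lem:grid}
For every $m$ and every $\varepsilon>0$, there is a grid with $I(\sigma:Q)\le\varepsilon$.
\end{lemma}

\begin{proof}
Let $R=[3r,\lambda]$. This interval is disjoint from every $A_1(x)$ and contains every $A_2(x)$ and $A_3(x)$. Let $K$ be a positive integer, let $T$ be uniform on $\{0,\dots,4^K-1\}$, and consider the labeled interval $A=A_1(4^{-K}bT)$. The state of $RE$ does not depend on $T$. By Lemma \ref{lem:labels}\eqref{l:one},
\[
I(T:ARE)=I(T:A|RE)\le I(TRE:A)\le2\bigl[S(r)+\log m\bigr].
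\]
Choose $K$ so that the right side is at most $K\varepsilon$. Let $T_0,T_1,\dots$ be the binary digits of $T$, starting with the least significant. The chain rule gives
\[
\sum_{q=0}^{K-1}I(T_q:ARE|T_0\cdots T_{q-1})\le K\varepsilon .
\]
Hence, there are $q<K$ and $t\in\{0,\dots,2^q-1\}$ such that $I(T_q:ARE)\le\varepsilon$ conditionally on $T\equiv t\pmod{2^q}$.

Take $M=4^K2^{-q}$ and $u=4^{-K}bt<b/M$. Under this conditioning, $T=t+2^qX_1$ with $X_1$ uniform on $\{0,\dots,M-1\}$. Moreover, $4^{-K}bT=u+bX_1/M$ and $T_q=X_1\bmod2$. For the grid $(M,u)$, we thus have
\[
I(X_1\bmod2:A_1RE)\le\varepsilon .
\]
For fixed $X_2,X_3$, the system $Q$ is obtained from $A_1RE$ by cutting $R$ as in \eqref{eq:cut} and discarding the unused pieces. This channel does not depend on $X_1$. Since $\sigma$ is independent of $(X_2,X_3)$,
\[
I(\sigma:Q)\le I(\sigma:Q|X_2X_3)=I(X_1\bmod2:Q|X_2X_3)\le\varepsilon . \qedhere
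\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:scale}}
Fix $m$ as in Lemma \ref{lem:boundary}, let $\varepsilon>0$, and take the grid given by Lemma \ref{lem:grid}. Apply Lemma \ref{lem:parity} to the state conditioned on $\Pi$, and multiply by $p_m$. By \eqref{eq:sector1}, \eqref{eq:sector2}, and Lemmas \ref{lem:rigid} and \ref{lem:boundary},
\[
p_m\log2-\varepsilon\le p_m\,H'(\sigma|Q)\le6\cdot10^{-4}\,p_m+\Delta(r).
\]
The number $\Delta(r)$ depends on neither the grid nor $m$. Let $\varepsilon\to0$ and then $m\to\infty$. Since $\log2-6\cdot10^{-4}>0.692$, the theorem follows. \qed

\section{The repulsive gas}\label{sec:gas}

We check that ground states of \eqref{eq:ham} satisfy Condition \ref{cond:main} and that long intervals are rarely empty. In this section, constants may depend on $\rho,s,c,w$, but not on $N$. Let $\mathcal E_n$ be the lowest eigenvalue of $\mathcal H_n$ on the ring of circumference $L=N/\rho$, and let $\mathfrak q_n$ be the quadratic form of $\mathcal H_n$.

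Properties \eqref{c:gauge} and \eqref{c:trans} of Condition \ref{cond:main} hold by the definition of a ground state. For \eqref{c:finite}, let $\mathcal T$ be the kinetic energy with Neumann boundary conditions on the space of at most $N$ particles in an interval $J$. Then $\Tr e^{-\mathcal T}<\infty$, and $\Tr(\omega_J\mathcal T)\le\mathcal E_N$ because the interaction is nonnegative. The Gibbs variational principle gives $S(|J|)\le\mathcal E_N+\log\Tr e^{-\mathcal T}<\infty$.

In the next two lemmas, we exclude free bosons, that is, bosons with $c=0$ and $w=0$.

\begin{lemma}\label{lem:mu}
There are constants $\mu,b_0>0$ such that $\mathcal E_{N+1}-\mathcal E_N\ge\mu$ whenever $L\ge b_0$.
\end{lemma}

\begin{proof}
Sum the $n+1$ Hamiltonians obtained from $\mathcal H_{n+1}$ by deleting one particle. Each kinetic term occurs $n$ times and each interaction term occurs $n-1$ times. Since the interaction is nonnegative,
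\begin{equation}\label{eq:perparticle}
n\,\mathcal E_{n+1}\ge(n+1)\,\mathcal E_n .
\end{equation}
In particular, $\mathcal E_{N+1}-\mathcal E_N\ge\mathcal E_N/N$, and it remains to bound $\mathcal E_N/N$ from below.

Let $n_*=s+1$. Choose $b_0\ge2n_*/\rho$, so large that $\int_{-b_0}^{b_0}w>0$ if $w\ne0$. Let $e(n)$ be the lowest energy of $n$ particles on $[0,b_0]$ with Neumann boundary conditions and interaction $2c\delta+w$. This minimum is attained. A wave function of zero energy would be constant in the positions. For fermions there is no such function of $n_*$ particles, and for bosons it has positive potential energy. Hence, $e(n_*)>0$. The proof of \eqref{eq:perparticle} also shows that $e(n)/n$ is nondecreasing, so
\[
e(n)\ge\frac{e(n_*)}{n_*}\,(n-n_*),\qquad n\ge0 .
\]
Select $\lfloor L/b_0\rfloor\ge L/(2b_0)$ disjoint arcs of length $b_0$. In $\mathfrak q_N$, keep only the kinetic energy of particles in these arcs and the interaction of particles in the same arc, and use $w_L\ge w$. Each arc contains $\rho b_0$ particles on average, so
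\[
\mathcal E_N\ge\frac L{2b_0}\,\frac{e(n_*)}{n_*}\,(\rho b_0-n_*)\ge\frac{e(n_*)}{4n_*}\,N . \qedhere
\]
\end{proof}

\begin{lemma}[Empty intervals]\label{lem:void}
There is a constant $a>0$ such that every ground state with $L\ge2a$ satisfies $\PP(N_a=0)\le10^{-3}$.
\end{lemma}

\begin{proof}
Let $a=6t$, where $t\ge b_0$ will be chosen large. Let $\zeta:\R/L\Z\to[0,1]$ vanish on $[-2t,2t]$, equal $1$ outside $[-3t,3t]$, and be linear on the two remaining arcs. Put $\chi(x)=\prod_{i=1}^N\zeta(x_i)$. Translation invariance gives
\[
\E\chi^2\ge\PP(N_a=0),\qquad \E|\nabla\chi|^2\le\frac{2\rho}t .
\]
Let $\phi$ be a unit vector in the lowest eigenspace of $\mathcal H_N$. Testing the eigenvalue equation against $\chi^2\phi$ gives
\[
\mathfrak q_N(\chi\phi)=\mathcal E_N\|\chi\phi\|^2+\int|\nabla\chi|^2|\phi|^2 .
\]

Add to $\chi\phi$ one particle with a fixed internal state and with wave function $t^{-1/2}\cos(\pi y/(2t))\mathbf 1_{\{|y|\le t\}}$, and symmetrize or antisymmetrize. The $N+1$ terms have disjoint supports, since in each of them exactly one specified particle lies in $[-t,t]$. We may thus normalize the resulting function $\Phi$ so that $\|\Phi\|=\|\chi\phi\|$, and compute its energy from a single term. The new particle is at distance at least $t$ from all the others, so its contact interaction vanishes.

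Now use $\mathfrak q_{N+1}(\Phi)\ge\mathcal E_{N+1}\|\Phi\|^2$, and average over a spectral decomposition of the ground state into vectors $\phi$. The mean interaction energy of the new particle is at most $\rho\int_{|z|\ge t}w(z)\,dz$. Therefore,
\[
\Bigl(\mathcal E_{N+1}-\mathcal E_N-\frac{\pi^2}{4t^2}\Bigr)\E\chi^2\le\frac{2\rho}t+\rho\int_{|z|\ge t}w(z)\,dz .
\]
By Lemma \ref{lem:mu}, the factor in parentheses is at least $\mu/2$ for large $t$. The right side tends to $0$ as $t\to\infty$ and does not depend on $N$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gas}]
For free bosons, the positions in a ground state are independent and uniform, so $\PP(N_a=0)\le e^{-\rho a}$. Thus, the conclusion of Lemma \ref{lem:void} holds in all cases. Fix $a$ as in that lemma.

If $a\le\ell\le L/2$, apply Theorem \ref{thm:main} with $n_0=1$, $\ell_0=a$, and $p\ge0.999$. Since $0.999\,c_*>\frac1{16}$, we obtain
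\[
S(\ell)\ge\frac1{16}\log\frac\ell a-C\sqrt{\rho a}.
\]
If $\ell<a$, then $\log(\rho\ell)\le\log(\rho a)$, and the asserted bound follows from $S(\ell)\ge0$ after enlarging the constant.
\end{proof}

\end{document}
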